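\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opX}{\mathsf{X}}
\newcommand{\opY}{\mathsf{Y}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\exptime}{\textbf{EXPTIME}}
\newcommand{\pmutl}{P$\mu$TL}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Pos}{Pos}

\begin{document}
\title{A Fixpoint Algorithm for Linear Programming with Ordered Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Systems that carry data give rise to linear programs that are infinite, but finite up to renaming of data values. Such orbit-finite programs can be solved when data are compared only for equality. For ordered data, inequalities have been handled only when each constraint is indexed by a single value. In this paper, we show that orbit-finite linear programming over ordered atoms is decidable in every dimension. It is \exptime-complete, and it takes polynomial time when the dimension is fixed. The algorithm is a nested fixpoint whose steps are certified by linear systems, as in the decision procedure for the probabilistic $\mu$-calculus. It follows that continuous reachability for Petri nets with ordered data is in polynomial time, and is \exptime-complete when tokens carry tuples.
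\end{abstract}

\section{Introduction}

Linear programming is a basic tool for analysing Petri nets, Markov chains and other finite models. When a model is equipped with data values, called \emph{atoms}, the unknowns and constraints become indexed by tuples of atoms. There are infinitely many of them, but they form finitely many orbits under renaming. Ghosh, Hofman and Lasota \cite{GHL23} solved such \emph{orbit-finite} programs for atoms with equality only.

Time stamps, priorities and ranks, however, are ordered. The method of \cite{GHL23} averages a solution over all permutations of the atoms that it uses, and a finite linear order has no nontrivial symmetry. For ordered atoms, Hofman and Lasota \cite{HL18} decided nonnegative solvability when columns have finitely many nonzero entries and each row is indexed by one atom. To our knowledge, decidability has remained open already for rows indexed by pairs.

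We settle the problem for all dimensions. Our algorithm resembles a procedure of Liu, Song, Wang and Zhang \cite{LSWZ15}. They decide their probabilistic $\mu$-calculus \pmutl{} by a finite game, hence by a nested fixpoint, in which a step is allowed if it has an \emph{enabling condition}: positive weights that solve a linear system. Our fixpoint ranges over columns and over the positions of atoms in them. Its enabling conditions are again orbit-finite systems, but with one atom frozen, so they can be checked recursively.

In detail, feasibility and the optimum of a program of size $n$ and dimension $d$ are computed in time $n^{O(d^3)}$. Rows, columns and solutions may all have infinitely many nonzero entries. We also prove \exptime-hardness. Thus the upper bounds known for equality atoms, exponential in general and polynomial in fixed dimension, survive the addition of an order.

\paragraph{An illustrating example}
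A booking system holds reservations $[a,b]$ with $a<b$. Whenever $a<b<c<d$, it may exchange the nested pair $[a,d],[b,c]$ for the crossing pair $[a,c],[b,d]$. Can finitely many exchanges, with positive weights, have total effect zero? Counting gives no obstacle: an exchange preserves the number of reservations that start, or end, at any given time. Still the answer is no. Freeze the least $a$ that is used, and among the exchanges with this $a$ take the least $c$. Then $[a,c]$ is produced and never consumed. We shall prove that counting and freezing an extreme atom, applied recursively, account for all obstacles.

\paragraph{Motivation from the verification perspective}
The result has the following uses.
\begin{itemize}
\item Reachability is undecidable for Petri nets with ordered data \cite{LNORW08}, so one looks for over-approximations. Continuous reachability is in polynomial time for unordered data \cite{GSAH19}. We obtain the same bound for ordered data, and decidability for tuples.
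\item Adding a backward operator to \pmutl{} couples the enabling conditions of different states, so that they cannot be solved one at a time. We decide this logic over finite stationary Markov chains in \exptime.
\end{itemize}

\paragraph{Related work}
The closest results are \cite{GHL23,HL18}, described above. Linear \emph{equations}, without sign constraints, are decidable for equality atoms \cite{GHL22}, and their finitary version also for ordered atoms and some other structures \cite{GL24,YBK26}. Integer reachability with equality data is treated in \cite{GKL26}. Ghosh's thesis \cite{Gho} may also bear on ordered atoms; we were unable to consult it.

Several of our ingredients have predecessors. Fraca and Haddad \cite{FH15} characterize continuous reachability in finite nets by a linear equation together with a forward and a backward firing condition. Our characterization has the same shape, and continuous nets already play a role in \cite{HL18}. Pestov's theorem was applied to orbit-finite constraints over finite domains in \cite{KKOT15}. Ramsey arguments and orders of magnitude are combined into a decision procedure in \cite{BM14}. The single-orbit case of Lemma~\ref{lem:lead} is a form of the domination lemma of \cite{BKL19}. Bases for the function spaces used in Theorem~\ref{thm:normal} are studied in \cite{GHL22,Prz23}. Finally, \exptime{} bounds are known for the forward probabilistic $\mu$-calculus \cite{CKP11} and for finite satisfiability of the non-probabilistic two-way $\mu$-calculus \cite{Boj02}.

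\section{Preliminaries}

The \emph{atoms} are the elements of $(\Q,<)$. For a finite set $S$ of atoms, $G_S$ is the group of order automorphisms that fix $S$ pointwise. A \emph{gap} of $S$ is a maximal interval of $\Q\setminus S$. A \emph{region} is a gap or a singleton $\{s\}$ with $s\in S$. Two tuples lie in the same $G_S$-orbit iff they have the same order type and corresponding entries lie in the same region.

Given finitely many \emph{places}, each with an arity, a \emph{token} is an expression $p(a_1,\dots,a_k)$, where $p$ has arity $k$ and the $a_j$ are atoms. A \emph{data vector} is a finite rational combination of tokens, and $V$ is the space of data vectors. A \emph{step vector} is a numerical function on tokens that is $G_T$-invariant for some finite $T$. It may be nonzero on infinitely many tokens. We write $\one_U$ for the indicator function of $U$. All input numbers are written in binary.

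We use Pestov's theorem \cite{Pes98}: every continuous action of $G_\emptyset$ on a nonempty compact Hausdorff space has a fixed point. Here the subgroups $G_T$ form a basis of neighbourhoods of the identity. The theorem also holds for $G_S$. Indeed, $G_S$ is a product of copies of $G_\emptyset$, one for each gap, and each factor acts on the fixed points of the previous ones.

\section{Ordered Linear Programs, Syntax and Semantics}

A \emph{program} consists of sets of tokens $B$ (rows) and $C$ (columns), a matrix $A:B\times C\to\Q$, a target $t:B\to\Q$ and an objective $o:C\to\Q$. The sets are given by quantifier-free formulae over $<$ with constants from a finite set $S$. The functions are given as rational combinations of indicators of such formulae. Tables indexed by orbits are a special case. The \emph{dimension} $d\geq1$ bounds the arities. Using tokens as indices loses no generality, since every orbit-finite set over ordered atoms can be presented by tuples \cite{BKL14}.

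As in \cite{GHL23}, a \emph{solution} is a step vector $x:C\to\R$ such that $o\cdot x$ and each entry of $Ax$ are sums with finitely many nonzero terms, and $Ax\geq t$. It is \emph{finitary} if it has finitely many nonzero entries. We ask whether a solution exists, and for the supremum of $o\cdot x$. For each $T\supseteq S$, the $G_T$-invariant solutions form a finite-dimensional rational polyhedron, and so do the finitary ones among them. Hence it suffices to consider rational solutions.

We shall work with a homogeneous normal form. A \emph{pattern} over $S$ is a pair $(X,v)$, where $X\subseteq\Q\setminus S$ is finite and $v$ is a data vector with atoms in $X\cup S$. A \emph{system} is a finite family of patterns $(X_i,v_i)_{i\in I}$. We use the following notions.
\begin{itemize}
\item An \emph{instance} $\alpha$ of $i$ is the restriction to $X_i$ of some $\pi\in G_S$, tagged with $i$. Its vector is $v(\alpha)=\pi v_i$. The group $G_S$ acts transitively on the instances of $i$.
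\item A \emph{balance} assigns positive rational weights $w_\alpha$ to finitely many instances so that $\sum_\alpha w_\alpha v(\alpha)=0$. Its \emph{mass} $\lambda_i$ is the total weight of the instances of $i$.
\item A set $J\subseteq I$ is \emph{balanced} if $J=\{i\mid\lambda_i>0\}$ for some balance. Balances can be added, so there is a greatest balanced set, called the \emph{core}.
\item The \emph{rank} is the largest number of distinct atoms outside $S$ in a token occurring in some $v_i$. It is $0$ if no token occurs.
\item The \emph{flattening} $\overline v$ of a data vector assigns to each $G_S$-orbit of tokens the sum of the coefficients of $v$ on that orbit.
\end{itemize}
For instance, the booking example is a system of rank $2$ with one pattern. Its flattening is zero and its core is empty.

\begin{theorem}\label{thm:normal}
From a program of size $n$ and dimension $d$ one can compute, in time $n^{O(d)}$, a system of rank at most $d$, an index $*$ and costs $\kappa_i\in\Q$, such that the objective values of rational solutions are exactly the numbers $\sum_i\kappa_i\lambda_i$ for balances with $\lambda_*=1$. The same holds for finitary solutions.
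\end{theorem}

\begin{proof}
We first construct an injective linear map $\nabla$ from step vectors to data vectors that commutes with $G_\emptyset$. By splitting places according to order types and extending by zero, it suffices to treat a rational step vector $f$ on strictly increasing $k$-tuples, where $k\leq d$.

A \emph{shape} $\omega$ cuts $1,\dots,k$ into consecutive blocks $E_0,\dots,E_r$, of which only $E_0$ may be empty, and declares each of $E_1,\dots,E_r$ open or closed. Take atoms $a=(a_1<\dots<a_r)$ and a set $Y\subseteq\{1,\dots,r\}$. Let $f(\omega,a,Y)$ be the value of $f$ at an increasing tuple placed as follows. Block $E_0$ lies far to the left. For $j\in Y$, block $E_j$ lies just below $a_j$. Every other block $E_j$ lies just above $a_j$, except that its first entry equals $a_j$ if it is closed. This value is well defined because $f$ is a step vector. Regard $\omega$ as a place of arity $r$, and put
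\[
(\nabla f)(\omega(a))=\sum_{Y}(-1)^{|Y|}f(\omega,a,Y).
\]
This map is linear and commutes with $G_\emptyset$. Let $f$ be $G_T$-invariant. If $a_j\notin T$, then adding $j$ to $Y$ does not change $f(\omega,a,Y)$, and the sum vanishes. So $\nabla f$ is a data vector with atoms in $T$.

Suppose $f\neq0$. Number the regions of $T$ from left to right, and choose a tuple $z$ with $f(z)\neq0$ that minimizes the sum of the region numbers of its entries. Group the entries by the greatest element of $T$ not exceeding them, with $E_0$ for the entries below all of $T$. This gives $\omega$ and $a$ with $f(\omega,a,\emptyset)=f(z)$. All other terms vanish by minimality. Hence $\nabla$ is injective.

Next, a \emph{cell} is a $G_T$-orbit of tokens for some finite $T\supseteq S$. Only the endpoints of the regions containing its entries matter, so we may take $|T\setminus S|\leq2d$. Thus there are $n^{O(d)}$ cells up to $G_S$. Call a cell $U\subseteq C$ \emph{admissible} if $o$ and each row of $A$ are nonzero on only finitely many elements of $U$. In the finitary case, admit only singletons. Admissibility and $A\one_U$ are computable in time $n^{O(d)}$: take one row $b$ from each $G_T$-orbit, and split $U$ into orbits over $T$ and the atoms of $b$. Each part is a singleton or infinite, and $A(b,\cdot)$ is constant on it.

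For one cell from each $G_S$-orbit, with its set $T$, take the patterns
\begin{itemize}
\item $(T\setminus S,\pm\nabla(A\one_U))$ with costs $\pm\,o\cdot\one_U$, if $U\subseteq C$ is admissible;
\item $(T\setminus S,-\nabla\one_U)$ with cost $0$, if $U\subseteq B$.
\end{itemize}
Add the pattern $*=(\emptyset,-\nabla t)$ with cost $0$. A solution $x$ is a finite combination of indicators of admissible cells, and $Ax-t$ is a finite nonnegative combination of indicators of cells. This gives a balance with $\lambda_*=1$ and cost $o\cdot x$. Conversely, since $\nabla$ is injective, such a balance gives a combination $x$ of admissible indicators with $Ax-t\geq0$, whose objective value is the cost of the balance.\qed
\end{proof}

In particular, the program has a solution iff $*$ belongs to the core.

\section{Expressiveness}

In this section, we express two verification problems by systems, and derive a lower bound.

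A \emph{net} has finitely many \emph{transitions}, each a pair $(\pre,\post)$ of nonnegative data vectors. Their instances are their images under $G_\emptyset$. A \emph{marking} is a nonnegative data vector. An instance $(\pre,\post)$ can fire in $M$ with a rational weight $w>0$ if $M\geq w\cdot\pre$, and this yields $M+w(\post-\pre)$. \emph{Continuous reachability} asks whether finitely many firings lead from $M$ to $M'$. Petri nets with ordered data are the case of arity at most $1$.

\begin{theorem}\label{thm:net}
Consider continuous reachability for inputs of size $n$, where $m\geq1$ bounds the arities and the number of atoms in a transition. It reduces in time $n^{O(m)}$ to core membership in a system of rank at most $m+1$. If all arities are at most $1$, it reduces in polynomial time to core membership in rank at most $2$.
\end{theorem}

\begin{proof}
Add an idle transition $(z,z)$ for each token $z$ occurring in the input. This does not affect reachability. Write $u@\tau$ for the vector $u$ with the atom $\tau$ appended to each token. We claim that $M'$ is reachable iff
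\begin{equation}\label{eq:time}
M'@1-M@0=\sum_j w_j\,(\post_j@\tau'_j-\pre_j@\tau_j)
\end{equation}
for finitely many instances $(\pre_j,\post_j)$, weights $w_j>0$ and atoms $\tau_j<\tau_j'$.

Given a run, spread its steps over consecutive subintervals of $[0,1]$, and let all unused tokens idle. The resulting sum telescopes to (\ref{eq:time}). Conversely, sort the terms of (\ref{eq:time}) by $\tau_j$. Summing the equation over all time stamps up to $\tau_\ell$ gives
\[
M+\sum_{\tau'_j\leq\tau_\ell}w_j\post_j\ \geq\sum_{\tau_j\leq\tau_\ell}w_j\pre_j .
\]
Every $j$ on the left satisfies $j<\ell$, and every $j\leq\ell$ occurs on the right. So the instances can fire in the sorted order. Summing over all time stamps shows that the run ends in $M'$.

Let $S$ consist of $0$, $1$ and the atoms of $M$ and $M'$. The vectors $\post@\tau'-\pre@\tau$ form $n^{O(m)}$ orbits under $G_S$. Take a pattern for each orbit, and ask whether the additional pattern $(\emptyset,M@0-M'@1)$ is in the core.

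For arity at most $1$ we avoid this enumeration. Let $R_1<\dots<R_L$ be the regions of $S$. A transition with atoms $a_1<\dots<a_h$ has a timed vector of the form $e_0(\tau,\tau')+\sum_{j=1}^h e_j(a_j,\tau,\tau')$. Give it fresh binary places $b_{j,\ell}$ for $0\leq j\leq h$ and $0\leq\ell\leq L$. Omitting the arguments $\tau<\tau'$, replace its vector by
\[
e_0+b_{0,0},\qquad -b_{h,L},\qquad b_{j',\ell}-b_{j,\ell-1}+\sum_{j<g\leq j'}e_g(a_g),
\]
where $j\leq j'$, $\ell\geq1$, and $a_{j+1}<\dots<a_{j'}$ lie in $R_\ell$. These vectors form polynomially many $G_S$-orbits. For fixed $\tau,\tau'$, the fresh tokens cancel iff the weights form a flow from $(0,0)$ to $(h,L)$ in an acyclic multigraph. Such a flow decomposes into paths, and the paths correspond exactly to instances of the transition.\qed
\end{proof}

\begin{theorem}\label{thm:hard}
Continuous reachability and feasibility of programs are \exptime-hard.
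\end{theorem}

\begin{proof}
Take an alternating polynomial-space machine for an \exptime-complete language \cite{CKS81}. Assume that all its computations halt, that it has at most two moves at each step, and that it uses $n$ cells on the given input. For each cell $h$ and letter $s$, choose a distinct atom $a_{h,s}$, ordered first by $h$, and a unary place $L_{h,s}$. The configuration with state $q$, head at $h$ and tape $s_1\cdots s_n$ is the token $q_h(a_{1,s_1},\dots,a_{n,s_n})$.

Fix $q$, $h$ and the scanned letter. A \emph{choice} is a single move if $q$ is existential, the set of all moves if $q$ is universal, and the empty set if $q$ is accepting. For each choice we write one transition, using blanks in the other cells. It consumes the configuration and $\sum_s L_{h,s}(a_{h,s})$, and produces $\frac14$ of each chosen successor. Its instances cover all contents of the other cells. Further transitions discard $L$-tokens. Let $M$ be the initial configuration plus $2\sum_{h,s}L_{h,s}(a_{h,s})$.

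If the machine accepts, fire an accepting tree from the root down, with weight $4^{-j}$ at depth $j$. The total weight is at most $2$, so the $L$-tokens suffice, and the marking $0$ is reachable. In turn, if $0$ is reachable, then $-M$ is a nonnegative combination of effects $\post-\pre$ of instances.

Suppose that such a combination exists. No $L$-token is ever produced, so each machine transition used at cell $h$ fixes all $a_{h,s}$. Hence, if it consumes a configuration, it produces the successors prescribed by a choice. The initial configuration and every produced configuration must be consumed. As all computations halt, the machine accepts.

So the three conditions are equivalent. The last one is a program of polynomial size whose columns are the instances. Adding the row $\sum_c x(c)\geq0$ forces all solutions to be finitary.\qed
\end{proof}

Our second problem concerns \emph{two-way} \pmutl, with the grammar
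\[
f::=\top\mid\bot\mid a\mid\neg a\mid Z\mid f\wedge f\mid f\vee f\mid\opX^{\sim p}f\mid\opY^{\sim p}f\mid\mu Z.f\mid\nu Z.f,
\]
where $a$ is a proposition, ${\sim}\in\{>,\geq\}$ and $p\in[0,1]$ is rational. A model is a finite labelled Markov chain $P$ with a positive stationary distribution $\sigma$. As in \cite{LSWZ15}, $\opX^{\sim p}f$ holds at $s$ if $\sum_{s'\models f}P(s,s')\sim p$. The operator $\opY^{\sim p}$ uses the reversed probabilities $\sigma(s')P(s',s)/\sigma(s)$ instead.

\begin{theorem}\label{thm:mu}
Satisfiability of a closed two-way \pmutl{} formula $f$ reduces in exponential time to continuous reachability, with $m$ polynomial in $|f|$.
\end{theorem}

\begin{proof}
We use the evaluation game for monotone modalities \cite{CKP11}. Its positions are pairs $(g,s)$ of a subformula and a state. A fixpoint formula moves to its body, and a variable to its binder. The verifier resolves disjunctions and the refuter resolves conjunctions. At $\opX^{\sim p}h$ or $\opY^{\sim p}h$, the verifier picks a set of states meeting the threshold, and the refuter moves to $(h,s')$ with $s'$ in that set. The priority $\Omega$ is odd on $\mu$-variables, even on $\nu$-variables, larger for outer binders, and $0$ elsewhere. The verifier wins an infinite play if its largest recurring priority is even. She wins from $(f,s)$ iff $s\models f$, and she has one memoryless strategy for all her winning positions \cite{Zie98}.

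We equip the gadgets of \cite{LSWZ15} with signatures \cite{SE89} whose entries are atoms. Consider pairs $\theta=(D,r)$, where $D$ is a set of subformulae and $r(g,c)$ is an atom for each subformula $g$ and odd priority $c$. Write $(g,\theta)\Rightarrow(h,\theta')$ if $h\in D'$ and $r(g,c)\geq r'(h,c)$ for all odd priorities $c\geq\max(\Omega(g),\Omega(h))$, strictly when $c=\Omega(g)$. Call $\theta$ a \emph{gadget} if $D$ contains neither $\bot$ nor complementary literals, and each non-modal $g\in D$ satisfies $(g,\theta)\Rightarrow(h,\theta)$ for all its game successors $h$. For a disjunction, one successor suffices.

An \emph{enabling condition} is a nonnegative function $\xi$ on pairs of gadgets, nonzero on finitely many pairs, such that:
\begin{enumerate}
\item $\sum_{\theta'}\xi(\theta,\theta')=\sum_{\theta'}\xi(\theta',\theta)$ for each $\theta$; call this number $\sigma(\theta)$;
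\item if $\sigma(\theta)>0$ and $g=\opX^{\sim p}h\in D$, then $\sum_{(g,\theta)\Rightarrow(h,\theta')}\xi(\theta,\theta')\sim p\,\sigma(\theta)$, and likewise for $\opY$ with $\xi(\theta',\theta)$;
\item $\sigma(\theta)>0$ for some gadget with $f\in D$.
\end{enumerate}
If one exists, then a rational one exists, since on a fixed support these are finitely many rational linear constraints.

Such a $\xi$ defines a chain with probabilities $\xi(\theta,\theta')/\sigma(\theta)$ on the gadgets with $\sigma(\theta)>0$, labelled by the propositions in $D$. After normalization, $\sigma$ is stationary. The verifier wins by following $\Rightarrow$. Indeed, if the largest recurring priority $c$ were odd, then $r(\cdot,c)$ would eventually never increase and would decrease infinitely often, within a finite set.

Conversely, take a model and the graph of a memoryless winning strategy. Let $D_s$ consist of those $g$ for which $(g,s)$ is winning. Let $r_s(g,c)$ be the largest number of positions of priority $c$ on a path from $(g,s)$ that uses only priorities at most $c$, or $0$ if there is no such path. It is finite because the strategy wins. Then $\theta_s=(D_s,r_s)$ is a gadget, and every move of the strategy respects $\Rightarrow$. Summing $\sigma(s)P(s,s')$ over all $s,s'$ with $\theta_s=\theta$ and $\theta_{s'}=\theta'$ gives an enabling condition.

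Finally, we build a net. It has a nullary place $\mathit{goal}$ and tokens $\mathit{out}_\theta$, $\mathit{in}_\theta$, $\mathit{acc}_{g,\theta}$ and $\mathit{key}_{g,\theta}$ for modal $g\in D$, whose atoms are the entries of $r$. Its transitions are the following.
\begin{itemize}
\item An \emph{edge} $(\theta,\theta')$ consumes nothing. It produces $\mathit{out}_\theta$, $\mathit{in}_{\theta'}$, and the $\mathit{acc}$-token of each sum in item~2 that contains the term $\xi(\theta,\theta')$.
\item A \emph{state} $\theta$ consumes $\mathit{out}_\theta$, $\mathit{in}_\theta$, and $p\cdot\mathit{acc}_{g,\theta}$ for each modal $g\in D$ with threshold $p$. It consumes and returns $\mathit{key}_{g,\theta}$ whenever that threshold is strict. It produces $\mathit{goal}$ if $f\in D$.
\item A token $\mathit{acc}_{g,\theta}$ may be turned into $\mathit{key}_{g,\theta}$, and keys may be discarded.
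\end{itemize}
In a run from $0$ to $\mathit{goal}$, the total edge weights form an enabling condition. The strict inequalities hold because keys arise only from a surplus. Conversely, given a suitably scaled rational $\xi$, fire the edges, turn all surpluses into keys, fire the states in sufficiently small portions, and discard the keys. Each transition has $O(|f|^2)$ atoms, and the transitions form exponentially many orbits.\qed
\end{proof}

\section{Fixpoint Characterization}

In this section, we characterize the balanced sets of a system $(X_i,v_i)_{i\in I}$ over $S$.

Let $J\subseteq I$, and let $\Delta$ be a gap of $S$. The set of \emph{positions} is
\[
\Pos(J,\Delta)=\{(i,x)\mid i\in J,\ x\in X_i\cap\Delta\}.
\]
Fix $c\in\Delta$, and let $\partial_c$ be the linear map that deletes all tokens not containing $c$. For a position $(i,x)$, choose $\pi\in G_S$ with $\pi(x)=c$. Its \emph{derived pattern}, over $S\cup\{c\}$, is $(\pi X_i\setminus\{c\},\partial_c\pi v_i)$. The instances of this pattern correspond to the instances $\alpha$ of $i$ with $\alpha(x)=c$, and their vectors are $\partial_c v(\alpha)$. For a set $E$ of positions, $\partial E$ denotes the system of their derived patterns, indexed by $E$.

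A \emph{direction} $\lhd$ is one of $<$ and $>$. For $F\subseteq\Pos(J,\Delta)$, put
\[
\En(F)=\{(i,x)\in\Pos(J,\Delta)\mid (i,y)\in F\text{ for all }y\in X_i\cap\Delta\text{ with }y\lhd x\}.
\]
Both $\En$ and $E\mapsto\core(\partial E)$ are monotone, so we may define the least fixpoint
\[
\mathcal F(J,\Delta,\lhd)=\mu F.\,\core(\partial\En(F)).
\]
Thus a position is added once the earlier positions of its pattern are present and it occurs in a balance of the derived system. That balance is the enabling condition of the step.

We need three lemmas. A \emph{vector preorder} on $V$ is a total preorder preserved by translations and by multiplication with positive rationals.

\begin{lemma}\label{lem:order}
If $J$ is not balanced, there is a $G_S$-invariant vector preorder $\preceq$ on $V$ such that $0\preceq v(\alpha)$ for all instances $\alpha$ of indices in $J$, strictly for at least one.
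\end{lemma}

\begin{proof}
Let $\mathcal C$ be the rational cone generated by these vectors, and let $L=\mathcal C\cap-\mathcal C$. If $-v_i\in\mathcal C$, then $i$ occurs in a balance using only $J$. Hence $v_i\notin L$ for some $i\in J$.

By Zorn's lemma, take a maximal convex cone $K\supseteq\mathcal C$ with $K\cap-K=L$. If $w\notin K\cup-K$, then $K+\Q_{\geq0}w$ is a larger such cone, because $k+qw=-(k'+q'w)$ with $k,k'\in K$ forces $q=q'=0$. So $K\cup-K=V$.

The convex cones $K\supseteq\mathcal C$ with $K\cap-K=L$ and $K\cup-K=V$ therefore form a nonempty subset of $\{0,1\}^V$. It is closed, as each requirement involves finitely many vectors, and it is $G_S$-invariant. The action is continuous because each vector has finitely many atoms. Pestov's theorem gives an invariant $K$. Put $u\preceq w$ iff $w-u\in K$.\qed
\end{proof}

\begin{lemma}\label{lem:lead}
Let $J\neq\emptyset$. Let $\lesssim$ be a $G_S$-invariant total preorder on the instances of $J$, with strict part $\ll$ and without a greatest element. Then there are a nonempty $H\subseteq J$, a gap $\Delta$, a direction $\lhd$ and atoms $x_i\in X_i\cap\Delta$ for $i\in H$ with the following property. If $\alpha$ is an instance of $i\in H$ and $\beta$ is an instance of $j\in J$, then $\beta\ll\alpha$ whenever $j\notin H$, or $j\in H$ and $\alpha(x_i)\lhd\beta(x_j)$.
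\end{lemma}

\begin{proof}
Let $H$ consist of the indices whose instances are cofinal. It is nonempty because $J$ is finite. If $j\notin H$ and $i\in H$, then some instance of $i$ lies strictly above all instances of $j$. By invariance, every instance of $i$ does.

Fix $i\in H$. Its instances are not all equivalent, as there is no greatest element. They form a convex open subset of $\Q^k$, where $k=|X_i|\geq1$. Call a box \emph{small} if its sides are pairwise disjoint open intervals avoiding $S$. For two instances in a small box, the orbit of the pair, and hence their comparison, depends only on the signs of the entries of their difference. Any two instances are joined by finitely many equal steps along a segment, each inside a small box.

Let $K$ be the set of $u\in\Q^k$ such that $\alpha\lesssim\alpha+\varepsilon u$ for small $\varepsilon>0$. Membership depends only on signs, $K$ is closed under addition, and $K\cup-K=\Q^k$. Moreover $K\neq\Q^k$, since otherwise all instances of $i$ would be equivalent. For each coordinate $g$, let $u_g\in K$ be the $g$th unit vector or its negative. As $K$ defines a total preorder, there is $h$ with $u_h-u_g\in K$ for all $g$. Only signs matter, so $u_h+qu_g\in K$ for all $q\in\Q$ and $g\neq h$. By taking positive combinations, $K$ contains every $u$ with a positive $u_h$-coefficient. For such $u$ we have $-u\notin K$, since otherwise every $u'=(u'+Nu)+N(-u)$ would lie in $K$, by taking $N$ large. Stepping along segments, we obtain an atom $x_i\in X_i$, in a gap $\Delta_i$, and a direction $\lhd_i$ such that, for instances of $i$,
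\[
\alpha(x_i)\lhd_i\alpha'(x_i)\quad\Longrightarrow\quad\alpha'\ll\alpha.
\]

Now let $i,j\in H$, and let $\alpha\lesssim\beta$ be instances of $i$ and $j$. By cofinality such a pair exists, and by cofinality and invariance there is an instance $\beta'\lesssim\alpha$ of $j$. No $\pi\in G_S$ satisfies both
\[
\pi\alpha(x_i)\lhd_i\alpha(x_i)\qquad\text{and}\qquad\beta'(x_j)\lhd_j\pi\beta(x_j),
\]
since this would give $\alpha\ll\pi\alpha\lesssim\pi\beta\ll\beta'\lesssim\alpha$. If $\Delta_i\neq\Delta_j$, such a $\pi$ exists, by moving the two gaps independently. If the gaps agree and the directions differ, it exists by moving both atoms far towards the same end of the gap. So all gaps and all directions agree. Finally, if $\alpha(x_i)\lhd\beta(x_j)$, it exists by moving the two atoms apart. Thus $\alpha(x_i)\lhd\beta(x_j)$ excludes $\alpha\lesssim\beta$.\qed
\end{proof}

\begin{lemma}\label{lem:mean}
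Let $W\subseteq V$ be a $G_S$-invariant subspace, and let $\varphi:W\to\R$ be $\Q$-linear and $G_S$-invariant. Then $\varphi(w)=0$ for every $w\in W$ with $\overline w=0$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to a $\Q$-linear map $f:V\to\R$. On the space of real sequences modulo eventual equality, choose a linear functional $\operatorname{Lim}$ with value $1$ on the constant sequence $1$. Fix a strictly increasing sequence of atoms in each gap.

Let the atoms of $w\in V$ outside $S$ be among $x_1<\dots<x_k$, all outside $S$. For $n_1<\dots<n_k$, obtain $w[n_1,\dots,n_k]$ by replacing each $x_j$ with the $n_j$th chosen atom of its gap. This vector lies in the $G_S$-orbit of $w$. Put
\[
f^*(w)=\operatorname{Lim}_{n_1}\cdots\operatorname{Lim}_{n_k}f(w[n_1,\dots,n_k]).
\]
If $x_j$ does not occur in $w$, then $n_j$ only restricts the later indices to a tail, so $\operatorname{Lim}_{n_j}$ is applied to a constant. Hence $f^*(w)$ does not depend on the list $x_1,\dots,x_k$. Using a common list for two vectors shows that $f^*$ is linear. It is $G_S$-invariant by construction, and it agrees with $\varphi$ on $W$. Being constant on each orbit of tokens, it factors through flattening.\qed
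\end{proof}

\begin{theorem}\label{thm:char}
A set $J\subseteq I$ is balanced if and only if
\begin{enumerate}
\item[(a)] $\sum_{i\in J}\lambda_i\overline{v_i}=0$ for some positive rationals $\lambda_i$, and
\item[(b)] $\mathcal F(J,\Delta,\lhd)=\Pos(J,\Delta)$ for every gap $\Delta$ and both directions $\lhd$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\Longrightarrow$) Take a balance whose set of indices is $J$. Flattening it gives (a). For (b), let $c_1\lhd\dots\lhd c_N$ be the atoms of $\Delta$ used by its instances. Let $E_k$ be the set of positions that one of these instances sends to $c_k$. Apply $\partial_{c_k}$ to the balance, and move $c_k$ to $c$ by an element of $G_S$. This shows that $E_k$ is balanced in the derived system. Moreover $E_k\subseteq\En(E_1\cup\dots\cup E_{k-1})$. By induction, every $E_k$ is contained in $\mathcal F(J,\Delta,\lhd)$. These sets cover all positions.

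$\Longleftarrow$) Assume (a) and (b), and suppose that $J$ is not balanced. Take $\preceq$ from Lemma~\ref{lem:order}. Compare instances of $J$ by magnitude: put $\alpha\lesssim\beta$ if $v(\alpha)\preceq n\,v(\beta)$ for some $n\in\N$. This is an invariant total preorder, and $\alpha\ll\beta$ implies $q\,v(\alpha)\prec v(\beta)$ for all rational $q>0$. We distinguish two cases.

\smallskip
\emph{Case 1: there is a greatest instance $\gamma$.} Then $e=v(\gamma)\succ0$. Let $W$ consist of the vectors $w$ with $-ne\preceq w\preceq ne$ for some $n$. It is an invariant subspace and contains all $v_i$ with $i\in J$. The map
\[
\varphi(w)=\sup\{q\in\Q\mid qe\preceq w\}
\]
is $\Q$-linear and monotone on $W$, and $\varphi(e)=1$. Every monotone $\Q$-linear map $W\to\R$ is a multiple of $\varphi$, because $qe\preceq w\preceq q'e$ for all rationals $q<\varphi(w)<q'$.

In particular, $\varphi\circ\pi=\chi(\pi)\varphi$ for $\pi\in G_S$, where $\chi(\pi)=\varphi(v(\pi\gamma))$. So $\chi$ is a homomorphism into the multiplicative group of positive reals. Since $\preceq$ is invariant, $\chi(\pi)$ depends only on the orbit of the pair $(\gamma,\pi\gamma)$. There are finitely many such orbits. Thus $\chi$ has finite image, so it is trivial, and $\varphi$ is invariant.

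By (a) and Lemma~\ref{lem:mean}, $\sum_{i\in J}\lambda_i\varphi(v_i)=0$. But all terms are nonnegative, and the term for the index of $\gamma$ is positive. This is a contradiction.

\smallskip
\emph{Case 2: there is no greatest instance.} Take $H$, $\Delta$, $\lhd$ and the $x_i$ from Lemma~\ref{lem:lead}, and call the positions $(i,x_i)$ \emph{leading}. Let $F_0=\emptyset$ and $F_{k+1}=\core(\partial\En(F_k))$. By (b), there is $k$ such that $F_{k+1}$ contains a leading position and $F_k$ does not.

The enabling condition of this step gives instances $\alpha_1,\dots,\alpha_N$ of $J$ and positive weights such that $u=\sum_\ell w_\ell v(\alpha_\ell)$ satisfies $\partial_c u=0$. Each $\alpha_\ell$ sends a position of $\En(F_k)$ to $c$, and we may assume that for $\alpha_1$ this position is leading. No $\alpha_\ell$ sends a leading position to an atom $a\lhd c$, for that position would belong to $F_k$.

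Choose $\pi\in G_S$ with $c\lhd\pi(c)$ that fixes all other atoms used by the $\alpha_\ell$. Since $c$ does not occur in $u$, we have $\pi u=u$. On the other hand, each $\pi\alpha_\ell$ either has its index outside $H$, or sends its leading position to an atom $a$ with $c\lhd a$. By Lemma~\ref{lem:lead}, $\pi\alpha_\ell\ll\alpha_1$ for every $\ell$. Therefore
\[
u=\pi u=\sum_\ell w_\ell\,v(\pi\alpha_\ell)\prec w_1v(\alpha_1)\preceq u,
\]
again a contradiction.\qed
\end{proof}

\section{Feasibility Decision}

We now turn Theorem~\ref{thm:char} into an algorithm. For $J\subseteq I$, let $\Psi(J)$ consist of those $i\in J$ such that
\begin{itemize}
\item $\sum_{j\in J}\lambda_j\overline{v_j}=0$ has a nonnegative solution with $\lambda_i\geq1$, and
\item for every gap $\Delta$ and direction $\lhd$, all positions of $i$ in $\Delta$ lie in $\mathcal F(J,\Delta,\lhd)$.
\end{itemize}

\begin{theorem}\label{thm:core}
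The core equals $\nu J.\Psi(J)$. For a system of size $n$ and rank at most $r\geq1$, it is computable in time $n^{O(r^2)}$.
\end{theorem}

\begin{proof}
The map $\Psi$ is monotone. Since nonnegative solutions can be added, $\Psi(J)=J$ iff (a) and (b) hold. By Theorem~\ref{thm:char}, the fixpoints of $\Psi$ are the balanced sets, and the greatest one is the core.

In rank $0$, all instances of a pattern have the same vector, and the core is found by one ordinary linear program per index. In positive rank, iterate $\Psi$ downwards from $I$, and compute each $\mathcal F$ upwards from $\emptyset$ by recursive calls. A derived system has smaller rank, because each of its tokens contains the new constant $c$. So the recursion has depth at most $r$.

Derivation multiplies the number of patterns by at most $n$. It creates no new coefficients, and atoms need only be stored up to their order type over the constants. Hence every system encountered has $N\leq n^{r+1}$ patterns, each of size polynomial in $n$. A call performs at most $N+1$ rounds. Each round solves at most $N$ ordinary linear programs and makes $O(Nn)$ recursive calls. The total time is $n^{O(r^2)}$.\qed
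\end{proof}

For optimization we also need to know which masses occur.

\begin{theorem}\label{thm:mass}
Let $J$ be balanced. Then any positive rationals $(\lambda_i)_{i\in J}$ with $\sum_{i\in J}\lambda_i\overline{v_i}=0$ are the masses of a balance.
\end{theorem}

\begin{proof}
For each $i\in J$, add a fresh nullary token $z_i$ to $v_i$. Then add the pattern $(\emptyset,-\sum_i\lambda_iz_i)$. Positions and derived patterns do not change, so (b) still holds. Condition (a) holds with weight $1$ on the new pattern. By Theorem~\ref{thm:char}, some balance uses exactly $J$ and the new pattern. Scale it so that the latter has mass $1$. As $z_i$ cancels, the mass of $i$ is $\lambda_i$.\qed
\end{proof}

Putting these results together, we reach the main conclusion of the paper.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Feasibility of orbit-finite linear programs over ordered atoms is \exptime-complete. The supremum of a feasible program is rational or $+\infty$. Feasibility, the supremum, and whether it is attained are computable in time $n^{O(d^3)}$. The same holds for finitary solutions.
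\item Continuous reachability for nets with tuples of ordered data is \exptime-complete. It is in polynomial time if $m$ is fixed, and also if all arities are at most $1$.
\item Satisfiability of two-way \pmutl{} over finite stationary Markov chains is in \exptime.
\end{enumerate}
\end{theorem}

\begin{proof}
The claims on feasibility, reachability and satisfiability follow from Theorems~\ref{thm:normal}--\ref{thm:mu} and~\ref{thm:core}. For the supremum, take the system of Theorem~\ref{thm:normal}, and suppose that its core $J$ contains $*$. Consider the polyhedron
\[
\Lambda=\Big\{\lambda\in\Q_{\geq0}^J\ \Big|\ \lambda_*=1,\ \sum_{i\in J}\lambda_i\overline{v_i}=0\Big\}.
\]
It contains the masses of every balance with $\lambda_*=1$. It has a strictly positive point, so its strictly positive points are dense in it. By Theorem~\ref{thm:mass}, all of these are masses of balances. The supremum is therefore the optimum of the ordinary linear program that maximizes $\sum_i\kappa_i\lambda_i$ over $\Lambda$. To decide whether a finite optimum $q$ is attained, take a fresh nullary token $z$, add $\kappa_iz$ to each $v_i$, subtract $qz$ from $v_*$, and test whether $*$ remains in the core.\qed
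\end{proof}

\section{Discussion}

We have shown that linear programming over ordered atoms is decidable, and determined its complexity. The order affects the optimum only by making some patterns unusable. Once the fixpoint has removed them, summing over orbits gives the exact supremum. The fixpoint resembles the scheme of enabling conditions from \cite{LSWZ15}, but is applied recursively on the number of free atoms.

Two questions remain. First, the proof of Theorem~\ref{thm:char} uses compactness. A solution of a feasible program can be found by enumeration, but we have no explicit bound on the number of atoms that it needs. Second, Lemma~\ref{lem:order} works for every extremely amenable automorphism group, whereas the other steps use the dense order. We do not know for which other homogeneous structures linear programming is decidable.

\end{document}
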